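# Vector Nonlinear Schrödinger Equation with Random Gaussian Input: Exact Lyapunov Spectrum and Distribution of Eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Lyapunov exponents of the non-Hermitian matrix Zakharov–Shabat problem with a Gaussian white-noise potential, at every complex spectral parameter. A Thouless formula, proved here for almost every realization, then gives the density of states. The potential may be circularly symmetric or real. For the Manakov system, the number of components and their covariance matrix are arbitrary. For a single real component we also allow a nonzero mean and express the solution through Bessel functions of imaginary order. Its density of states has a singular part on the imaginary axis, which we calculate exactly.

## I. Introduction

Coherent optical links transmit data in both polarizations of light, and multimode fibers add further components. The nonlinearity of the fiber couples these components. For anomalous dispersion the basic integrable model is

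$$
i\partial_x u+\partial_t^2u+2uu^\dagger u=0, \tag{1}
$$

where $u(t,x)$ is a $q\times p$ matrix. The case $p=q=1$ is the nonlinear Schrödinger equation [1], and $p=1$, $q=N$ is the $N$-component Manakov system [2]. The input pulse $u(t)$ is the potential of the Zakharov–Shabat (ZS) problem [3],

$$
\partial_t\psi=(-izJ+U)\psi,\qquad
J=\begin{pmatrix}1_p&0\\0&-1_q\end{pmatrix},\quad
U=\begin{pmatrix}0&-u^\dagger\\u&0\end{pmatrix}, \tag{2}
$$

with $\psi\in\mathbb C^n$ and $n=p+q$. Its eigenvalues $z=\xi+i\eta$, $\eta>0$, are conserved along the fiber and label the solitons. To describe a random signal in these variables, one first needs their density of states (DOS).

Kazakopoulos and Moustakas [4] obtained the Lyapunov exponent and the DOS for one circularly symmetric white-noise component. For one real component they found the exponent on the axis $\xi=0$ and gave an expansion for large $|\xi|$. Later work treated the radiation spectrum and the creation of the first soliton [5], and applied the circular result to speckle fields [6]. The thermodynamic Bethe ansatz gives nonrigorous integral equations for the soliton densities of the scalar equation and of the related sine-Gordon model [7]. The continuum limit of real $2\times2$ matrix products, which covers the scalar real problem at $\xi=0$, is solved in [8]. Exact multichannel results exist for Hermitian Dirac [9] and Schrödinger operators [10], including the full Lyapunov spectrum [11]. To our knowledge, the literature contains no exact DOS for (2) with several components or with a real potential.

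In this paper we solve both problems. We take the entries of $u$ to be independent centered Gaussian white noises, either all circular or all real. The entry linking the indices $a\le p<c$ has covariance $D_{ac}\delta(t-t')$, where

$$
D_{ac}=\frac1{b_a-b_c}>0 \tag{3}
$$

for some real matrix $B=\mathrm{diag}(b_1,\dots,b_n)$. This includes identically distributed entries for any $p,q$. For the Manakov system it is no restriction: a constant rotation of the components diagonalizes their covariance, components of zero power decouple, and any positive variances can be written as (3).

Let $K_k(z)$ be the sum of the $k$ largest Lyapunov exponents of (2). Our main result is that, for all $1\le k\le n$ and all $z$ with $\eta>0$,

$$
K_k(z)=\eta\,\frac{\int \operatorname{tr}(\Phi^\dagger J\Phi)\,w(\Phi)\,d\Phi}{\int w(\Phi)\,d\Phi}. \tag{4}
$$

Here $d\Phi$ is the uniform measure on complex $n\times k$ matrices with orthonormal columns. With $W=\Phi^T\Phi$, the weight is

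$$
w(\Phi)=e^{4\eta\operatorname{tr}\Phi^\dagger B\Phi}\times
\begin{cases}1,& u\text{ circular},\\[2pt]
\det(\xi^2+\eta^2W^\dagger W)^{-1/2},& u\text{ real}.\end{cases} \tag{5}
$$

Equivalently, $K_k=\frac14\partial_s\ln Z_k(B+sJ)|_{s=0}$, where $Z_k(B)=\int w\,d\Phi$. The DOS is $\nabla^2K_p/2\pi$.

We reduce (4) to elementary functions for circular input and to one-dimensional integrals for the real Manakov DOS. For one real component, with arbitrary mean, we reduce it to Bessel functions.

The main step is an exact stationary solution of the Fokker–Planck equation for a real potential. We build it from the Gram matrix of the Darboux transformation, in the form used by Sakhnovich [12]. The choice is motivated by Burke-type theorems, in which such transformations preserve Brownian motion [13]. We verify the solution directly.

## II. Lyapunov Exponents and DOS

Put $\lambda=-iz=\eta-i\xi$. We read (2) as the Stratonovich equation

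$$
d\psi=\lambda J\psi\,dt+\sum_j\sqrt{d_j}\,E_j\psi\circ d\beta_j,
$$

with independent Brownian motions $\beta_j$. For each pair $a\le p<c$, a real potential contributes $E_{ac}=e_ce_a^T-e_ae_c^T$ with $d=D_{ac}$. A circular potential contributes both $E_{ac}$ and $E'_{ac}=i(e_ce_a^T+e_ae_c^T)$, each with $d=D_{ac}/2$.

Let $S(t,z)$ be the transfer matrix. The matrix $S(t,0)$ is unitary, and $S(t,0)^{-1}S(t,z)$ solves an ordinary differential equation with coefficient $\lambda S(t,0)^{-1}JS(t,0)$. Hence $S$ is entire in $z$ and $\|S^{\pm1}\|\le e^{\eta t}$. By Oseledets' theorem [14],

$$
K_k=\lim_{t\to\infty}t^{-1}\ln\|\wedge^kS(t,z)\|
$$

exists almost surely. Every vector outside a random proper subspace of $\wedge^k\mathbb C^n$ grows at this rate.

For a pulse supported on $[0,T]$, a solution that decays at $-\infty$ has only upper components at $t=0$. It decays at $+\infty$ if its upper components vanish at $t=T$. The eigenvalues $z_j$ are therefore the zeros of $\det S_{++}(T,z)$, where $S_{++}$ is the upper left $p\times p$ block. We count them with multiplicity. In Appendix A we prove the Thouless formula

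$$
\frac1T\sum_j\delta_{z_j}\longrightarrow\rho=\frac1{2\pi}\left(\partial_\xi^2+\partial_\eta^2\right)K_p. \tag{6}
$$

The limit holds almost surely and on average, as $T\to\infty$ through the integers, against continuous functions of compact support in $\eta>0$. The derivatives are distributional.

To calculate $K_k$, let $\Psi(t)$ be an $n\times k$ solution of rank $k$, and let $P=\Psi(\Psi^\dagger\Psi)^{-1}\Psi^\dagger$ be the projector onto its columns. Since $U$ is anti-Hermitian,

$$
\partial_t\ln\det\Psi^\dagger\Psi=2\eta\operatorname{tr}JP. \tag{7}
$$

The projector diffuses on the complex Grassmannian, whose uniform measure we denote by $dP$. Its generator is

$$
\mathcal L=V+\tfrac12\sum_jd_jR_j^2,
$$

where $V$ and $R_j$ are the vector fields induced by $\lambda J$ and $E_j$.

Suppose that a stationary probability measure $\mu$ has a density with respect to $dP$. Draw $P(0)$ from $\mu$, independently of the noise. The planes that fail to grow at rate $K_k$ lie in a proper algebraic subvariety, which has $\mu$-measure zero. Averaging (7) and using bounded convergence gives

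$$
K_k=\eta\int\operatorname{tr}JP\,d\mu. \tag{8}
$$

It thus suffices to find one such measure. Let $\mu_0$ be a smooth positive measure preserved by every $R_j$. The Grassmannian is compact, and integration by parts shows that $e^h\mu_0$ is stationary if

$$
Vh+\operatorname{div}_{\mu_0}V=\frac12\sum_jd_j\left[(R_jh)^2+R_j^2h\right]. \tag{9}
$$

A matrix $g$ acts on the Grassmannian with Jacobian $|\det g|^{2k}\det(\Psi^\dagger g^\dagger g\Psi)^{-n}$, for orthonormal $\Psi$. Consequently

$$
\operatorname{div}_{dP}V=2\eta\,(k\operatorname{tr}J-n\operatorname{tr}JP). \tag{10}
$$

Below, $\sum'$ runs over $a\le p<c$. For any matrix $X$,

$$
-2\sum\nolimits'(X_{aa}-X_{cc})=\operatorname{tr}J\operatorname{tr}X-n\operatorname{tr}JX. \tag{11}
$$

### A. Circular complex Gaussian potential

We take $\mu_0=dP$ and $h=4\eta\operatorname{tr}BP$. The drift is

$$
VP=\lambda(1-P)JP+\bar\lambda PJ(1-P).
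$$

Using $P^2=P$ and (3), we find

$$
Vh=8\eta^2\sum_{a,c}b_a(J_{aa}-J_{cc})|P_{ac}|^2=16\eta^2\sum\nolimits'\frac{|P_{ac}|^2}{D_{ac}}.
$$

The noise acts by commutators, $R_jP=[E_j,P]$, so that

$$
(R_{ac}h)^2+(R'_{ac}h)^2=\frac{64\eta^2|P_{ac}|^2}{D_{ac}^2},\qquad
R_{ac}^2h=R_{ac}'^{\,2}h=-\frac{8\eta(P_{aa}-P_{cc})}{D_{ac}}.
$$

The squared terms in (9) add up to $Vh$. By (11), the second derivatives add up to (10). Hence $e^h\,dP$ is stationary, and (8) proves (4) for circular input.

In this case $Z_k$ is a Harish-Chandra–Itzykson–Zuber integral [15]. For distinct $b_a$, up to a factor independent of $B$,

$$
Z_k\propto\sum_{|I|=k}\frac{\exp\left(4\eta\sum_{a\in I}b_a\right)}{\prod_{a\in I,\,c\notin I}(b_a-b_c)}, \tag{12}
$$

where $I$ runs over subsets of $\{1,\dots,n\}$. Coinciding values follow by continuity. All the exponents, and the DOS, are therefore elementary functions of $\eta$.

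For the Manakov system with powers $D_1,\dots,D_N$ there is a simpler form. When $k=1$, the squared moduli $x_c$ of the last $N$ entries of $\Phi$ are uniform on the simplex $\sum x_c\le1$. Their weight is proportional to $\exp(-4\eta\sum x_c/D_c)$. Thus the $\eta x_c$ are independent exponential variables of means $D_c/4$, conditioned to have sum at most $\eta$.

Let $G$ be the distribution function of the unconditioned sum. Since $\Phi^\dagger J\Phi=1-2\sum x_c$, we obtain

$$
K_1=-\eta+\frac{2}{G(\eta)}\int_0^\eta G,\qquad
\rho=\frac1\pi\frac{d^2}{d\eta^2}\left[\frac1{G(\eta)}\int_0^\eta G\right]. \tag{13}
$$

For partially polarized light,

$$
G(\eta)=1-\frac{D_1e^{-4\eta/D_1}-D_2e^{-4\eta/D_2}}{D_1-D_2}.
$$

Letting $D_2\to0$ with $D_1=D$ gives $K_1=\eta\coth(2\eta/D)-D/2$, the result of [4].

### B. Real initial pulse

The real rotations do not act transitively on the complex Grassmannian, and the previous solution no longer applies. We first assume $\xi\ne0$ and $2k\le n$.

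Form the real $n\times2k$ matrix $F=(\operatorname{Re}\Psi,\operatorname{Im}\Psi)$. It obeys

$$
\partial_tF=JFA+UF,\qquad A=\begin{pmatrix}\eta1_k&-\xi1_k\\ \xi1_k&\eta1_k\end{pmatrix}.
$$

Define $\Gamma$ and $\Pi$ by

$$
A^T\Gamma+\Gamma A=F^TF,\qquad \Pi=F\Gamma^{-1}F^T. \tag{14}
$$

The first equation has the unique solution $\Gamma=\int_0^\infty e^{-sA^T}F^TFe^{-sA}ds$. This matrix is positive definite. Indeed, a null vector would give $\operatorname{Re}(e^{-s\lambda}\Psi v)=0$ for all $s$ and some $v\neq0$, which is impossible when $\xi\ne0$.

A change of frame $\Psi\to\Psi g$ multiplies $F$ on the right by a real matrix that commutes with $A$ and has determinant $|\det g|^2$. Therefore $\Pi$ and

$$
\gamma=\frac{\det\Gamma}{(\det\Psi^\dagger\Psi)^2}>0
$$

are smooth functions of $P$ alone. Under $O\in O(n)$, the function $\gamma$ is invariant and $\Pi\to O\Pi O^T$. Also, (14) gives $\operatorname{tr}\Pi=2\operatorname{tr}A=4k\eta$.

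We now verify (9) for

$$
\mu_0=\gamma^{-n/2}dP,\qquad h=\operatorname{tr}B\Pi. \tag{15}
$$

Differentiating (14) along the drift and using uniqueness gives $V\Gamma=F^TJF$. Together with (7), this yields

$$
V\ln\gamma=\operatorname{tr}J\Pi-4\eta\operatorname{tr}JP. \tag{16}
$$

It follows from (10) that

$$
\operatorname{div}_{\mu_0}V=\tfrac12\left(\operatorname{tr}J\operatorname{tr}\Pi-n\operatorname{tr}J\Pi\right). \tag{17}
$$

Next put $\Omega=FA\Gamma^{-1}F^T$. Then $V\Pi=J\Omega+\Omega^TJ-\Pi J\Pi$, while (14) gives $\Omega+\Omega^T=\Pi^2$. Since $BJ$ is symmetric,

$$
Vh=\operatorname{tr}BJ\Pi^2-\operatorname{tr}B\Pi J\Pi=2\sum\nolimits'\frac{\Pi_{ac}^2}{D_{ac}}.
$$

For the noise, $R_{ac}\Pi=[E_{ac},\Pi]$ gives

$$
R_{ac}h=-\frac{2\Pi_{ac}}{D_{ac}},\qquad R_{ac}^2h=-\frac{2(\Pi_{aa}-\Pi_{cc})}{D_{ac}}.
$$

The squared terms in (9) again add up to $Vh$. By (11), the second derivatives add up to (17). The probability measure $\mu\propto e^h\mu_0$ is therefore stationary.

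Since $R_{ac}\gamma=0$, the left side of (16) equals $\mathcal L\ln\gamma$ and has zero stationary mean. Thus (8) becomes

$$
K_k=\frac14\int\operatorname{tr}J\Pi\,d\mu. \tag{18}
$$

To bring this to the form (4), we find the law of $\Pi$ under $\mu_0$. That law is $O(n)$-invariant, so only the eigenvalues are needed.

By the Takagi factorization we can choose an orthonormal frame with $\Psi^T\Psi=\mathrm{diag}(s_1,\dots,s_k)$, where $0\le s_j\le1$. The columns of $F$ are then orthogonal, with squared norms $(1\pm s_j)/2$. Equation (14) splits into $2\times2$ blocks with solutions

$$
\Gamma_j=\tfrac14\left(\eta^{-1}+s_j\sigma_3A_1^{-1}\right),\qquad
\det\Gamma_j=\frac{1-\epsilon t_j}{16\eta^2}.
$$

Here $A_1$ is the matrix $A$ for $k=1$, $\sigma_3=\mathrm{diag}(1,-1)$, $t_j=s_j^2$ and $\epsilon=\eta^2/|z|^2<1$.

Each block contributes two eigenvalues to $\Pi$, with sum $4\eta$ and product $4\eta^2(1-t_j)/(1-\epsilon t_j)$. They are therefore

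$$
2\eta\left(1\pm\sqrt{\tau_j}\right),\qquad \tau_j=\frac{(1-\epsilon)t_j}{1-\epsilon t_j}\in[0,1]. \tag{19}
$$

The other $n-2k$ eigenvalues vanish.

Under $dP$, the $t_j$ are the squared singular values of a $k\times k$ corner of a matrix from the circular orthogonal ensemble of size $n$. Their density on $[0,1]^k$ is known [16] to be proportional to

$$
\mathcal J(t)=\prod_{i<j}|t_i-t_j|\prod_j(1-t_j)^{(n-2k-1)/2}.
$$

With $f_j=1-\epsilon+\epsilon\tau_j$, the change of variables (19) gives

$$
1-\epsilon t_j=\frac{1-\epsilon}{f_j},\qquad
1-t_j=\frac{(1-\epsilon)(1-\tau_j)}{f_j},
$$

$$
t_i-t_j=\frac{(1-\epsilon)(\tau_i-\tau_j)}{f_if_j},\qquad
dt_j=\frac{(1-\epsilon)\,d\tau_j}{f_j^2}.
$$

The total power of $f_j$ in $\gamma^{-n/2}\mathcal J(t)\,dt$ is

$$
\frac n2-\frac{n-2k-1}2-(k-1)-2=-\frac12.
$$

Since $|z|^2f_j=\xi^2+\eta^2\tau_j$, we conclude that

$$
\gamma^{-n/2}\mathcal J(t)\,dt\ \propto\ \prod_j(\xi^2+\eta^2\tau_j)^{-1/2}\,\mathcal J(\tau)\,d\tau. \tag{20}
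$$

Now let $\Phi$ be an orthonormal frame for which $W^\dagger W$ has eigenvalues $\tau_j$. The matrix $4\eta\operatorname{Re}\Phi\Phi^\dagger$ then has exactly the eigenvalues (19), together with $n-2k$ zeros. By (20) and $O(n)$ invariance, its law under $\det(\xi^2+\eta^2W^\dagger W)^{-1/2}d\Phi$ is, after normalization, the law of $\Pi$ under $\mu_0$. Substitution in (15) and (18) gives (4) and (5).

It remains to remove the two assumptions. The product $\prod_j\tau_j^{-1/2}$ is integrable against $\mathcal J$, so the right side of (4) is continuous at $\xi=0$. The left side is subharmonic (Appendix A) and hence equals the limit of its averages over shrinking discs. The two sides therefore also agree at $\xi=0$.

For $2k>n$, note that $(S^\dagger)^{-1}$ solves (2) with $(z,J)$ replaced by $(-\bar z,-J)$. That system satisfies (3) with $-B$ and with the blocks exchanged. Since $|\det S|=e^{\eta t\operatorname{tr}J}$,

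$$
K_k(z;J)=\eta\operatorname{tr}J+K_{n-k}(-\bar z;-J).
$$

The right side of (4) obeys the same relation when $\Phi$ is replaced by a frame $\Phi_\perp$ of its orthogonal complement. Indeed, $\Phi^T\Phi$ and $\Phi_\perp^T\Phi_\perp$ are complementary diagonal blocks of a unitary matrix. They have the same singular values, apart from values equal to one. This completes the proof of (4).

For $k=1$, which determines the Manakov DOS, the integral can be reduced further. Order the $b_a$ as $b_1>\dots>b_n$, set $b_{n+1}=-\infty$, and define

$$
a_j=\int_{b_{j+1}}^{b_j}\frac{e^{2(\eta+i|\xi|)x}\,dx}{\prod_{c=1}^n|x-b_c|^{1/2}}.
$$

In Appendix B we show that, up to a factor independent of $B$,

$$
Z_1\propto\sum_{j\text{ odd}}\Big[\,|a_j|^2-2\sum_{l>j}\operatorname{Re}\big(i^{\,j+l}a_j\bar a_l\big)\Big]. \tag{21}
$$

For two real polarizations this is $|a_1-a_3|^2-2\operatorname{Im}(a_1\bar a_2)$. Equal powers follow by continuity.

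## III. Distribution of Eigenvalues for One Real Component

We now take $p=q=1$ and let $u$ be a constant $m$ plus real white noise of strength $D$. This describes a long rectangular pulse with amplitude noise. Put $B=J/2D$, $\nu=m/D$ and $\kappa=K_1$. Complex conjugation of (2) shows that $\kappa$ is even in $\xi$, so we write $z=Dre^{i\alpha}$ with $0<\alpha<\pi/2$.

### A. Lyapunov exponent

The mean changes the drift to $V+mR$, where $R=R_{12}$. Introduce

$$
Q=\xi|\psi|^2+2i\eta\operatorname{Im}\bar\psi_1\psi_2,\qquad
M=|\psi_1|^2-|\psi_2|^2+2i\operatorname{Re}\bar\psi_1\psi_2,
$$

and set $\zeta=\xi M/Q$ and $\theta=\arg Q$. Direct differentiation gives

$$
VQ=2\xi\eta M,\qquad RQ=0,\qquad RM=2iM.
$$

Moreover, $|Q|^2=|z|^2|\psi|^4-\eta^2|\psi^T\psi|^2$ is a constant multiple of $\det\Gamma$. Hence $\operatorname{tr}J\Pi=V\ln|Q|^2=4\eta\operatorname{Re}\zeta$, and

$$
h=\frac{2\eta}D\operatorname{Re}\zeta,\qquad Rh=-\frac{4\eta}D\operatorname{Im}\zeta,\qquad V\theta=2\eta\operatorname{Im}\zeta.
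$$

Replace $V$ by $V+mR$ and $h$ by $h+2\nu\theta$ in (9). The right side is unchanged, and the left side changes by $mRh+2\nu V\theta=0$. Thus $e^{h+2\nu\theta}\mu_0$ is stationary. The argument leading to (18) is unaffected and gives $\kappa=\frac D2\langle h\rangle$.

Let $\chi=2\operatorname{Im}\bar\psi_1\psi_2/|\psi|^2\in[-1,1]$. Then $dP\propto d\chi\,d\arg M$ and $\tan\theta=\eta\chi/\xi$, so

$$
\mu_0\propto\frac{d\chi\,d\arg M}{\xi^2+\eta^2\chi^2}\propto d\theta\,d\arg\zeta,\qquad |\theta|\le\alpha.
$$

Also $\eta^2|\zeta|^2=|z|^2(\sin^2\alpha-\sin^2\theta)$. Integration over $\arg\zeta$ leaves

$$
\kappa=\frac D2\,r\partial_r\ln\mathcal Z,\qquad
\mathcal Z=\int_{-\alpha}^{\alpha}e^{2\nu\theta}I_0\!\left(2r\sqrt{\sin^2\alpha-\sin^2\theta}\right)d\theta. \tag{22}
$$

As before, subharmonicity extends this to $\alpha=\pi/2$.

The integral is a classical representation of a Bessel cross product, as we now check. For independent variables $x,y$, put $\ell=\ln(x/y)$ and

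$$
H(x)=\int_{-\ell}^{\ell}e^{-i\nu\tau}f\,d\tau,\qquad f=J_0\!\left(\sqrt{x^2+y^2-2xy\cosh\tau}\right).
$$

The Helmholtz equation in polar coordinates gives $(x\partial_x)^2f+x^2f=\partial_\tau^2f$. At $\tau=\pm\ell$ we have $f=1$, and hence $x\partial_xf=\mp\partial_\tau f$. When we differentiate $H$ twice and integrate by parts, the boundary terms therefore cancel, leaving

$$
(x\partial_x)^2H+(x^2+\nu^2)H=0.
$$

At $x=y$ the initial values are $H=0$ and $x\partial_xH=2$. For $x=z/D$ and $y=\bar z/D$, the substitution $\tau=2i\theta$ gives $H=2i\mathcal Z$. Since the Wronskian of $J_{i\nu}$ and $Y_{i\nu}$ is $2/\pi x$, we obtain

$$
\mathcal Z=\frac{i\pi}2\left[J_{i\nu}\!\left(\frac zD\right)Y_{i\nu}\!\left(\frac{\bar z}D\right)-J_{i\nu}\!\left(\frac{\bar z}D\right)Y_{i\nu}\!\left(\frac zD\right)\right]. \tag{23}
$$

On the imaginary axis, Neumann's product formula [17] evaluates (22) as $\mathcal Z=\pi|I_{i\nu}(\eta/D)|^2$. For $m=0$ this gives $\kappa=\eta I_1(\eta/D)/I_0(\eta/D)$, in agreement with [4].

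### B. Density of states

Applying the same Wronskian to (23) gives

$$
\mathcal Z\,\partial_z\partial_{\bar z}\mathcal Z-\partial_z\mathcal Z\,\partial_{\bar z}\mathcal Z=-|z|^{-2}.
$$

This is Liouville's equation, $|z|^2\nabla^2\ln\mathcal Z=-4/\mathcal Z^2$. The operator $|z|^2\nabla^2$ commutes with $r\partial_r$. Hence $|z|^2\nabla^2\kappa=8\kappa/\mathcal Z^2$ for $\xi\ne0$.

On the imaginary axis, $\kappa$ has a kink. At $\alpha=\pi/2$ only the endpoints in (22) contribute to $\partial_\alpha\mathcal Z$, because the derivative of the integrand contains the factor $\sin2\alpha$. Thus $\partial_\alpha\mathcal Z=2\cosh\pi\nu$ there. Using $\partial_\xi\alpha=-1/\eta$ and $\partial_\xi r=0$, we get

$$
\partial_\xi\kappa\big|_{\xi=0^+}=\frac{2\kappa\cosh\pi\nu}{\eta\mathcal Z}.
$$

The jump of $\partial_\xi\kappa$ across the axis is twice this value. The Thouless formula now gives the complete DOS:

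$$
\rho(\xi,\eta)=\frac{4\kappa}{\pi|z|^2\mathcal Z^2}+\sigma(\eta)\,\delta(\xi),\qquad
\sigma(\eta)=-\frac{D\cosh\pi\nu}{\pi^2}\,\frac{d}{d\eta}\,\frac1{|I_{i\nu}(\eta/D)|^2}. \tag{24}
$$

Here $\kappa$ and $\mathcal Z$ are evaluated at $|\xi|+i\eta$.

The first term describes pairs of solitons with opposite velocities. The second describes solitons at rest, and is invisible to an expansion in $1/\xi$. Since $|I_{i\nu}(r)|^2\to\sinh(\pi\nu)/\pi\nu$ as $r\to0$, its total weight is

$$
\int_0^\infty\sigma(\eta)\,d\eta=\frac m\pi\coth\frac{\pi m}D. \tag{25}
$$

As $D\to0$ this tends to $|m|/\pi$, the familiar soliton count per unit length of a noiseless rectangular pulse. For pure noise it equals $D/\pi^2$.

In the opposite regime, $\xi\to\infty$, we have $|z|\mathcal Z\to D\sinh(2\eta/D)$. The smooth part of (24) then reduces to the circular DOS of [4].

## IV. Discussion

The exact DOS shows how a Gaussian signal is divided among solitons. For circular input, $K_p$ is convex in $\eta$. By (4), its slope increases from $p(p-q)/n$ at $\eta=0$ to $p$ at infinity. Therefore

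$$
\int_0^\infty\rho\,d\eta=\frac{pq}{\pi(p+q)},
$$

whatever the powers of the components. Each soliton has $p+q$ complex parameters: its eigenvalue and a rank-one norming matrix. Their total is $pq/\pi$ per unit time and unit $\xi$. Since the frequency is $2\xi$, this is exactly the Nyquist density of the input.

For the Manakov system, (13) also gives $\int_0^\infty4\eta\rho\,d\eta=\pi^{-1}\sum_cD_c$. A soliton has energy $4\eta$, so this accounts for the whole power spectral density. Both identities are relevant to estimates of the information that solitons can carry in a multicomponent fiber.

Our method requires the variance profile (3) when both $p$ and $q$ exceed one. It does not cover noise intermediate between the circular and real cases. We have also left aside the statistics of the norming constants and the effect of amplifier noise, both of which enter a calculation of the channel capacity.

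## Appendix A: Thouless Formula

The proof uses the subharmonicity method of [18,19].

We first check that $K_k$ is subharmonic. The functions $T^{-1}\langle\ln\|\wedge^kS(T,z)\|\rangle$ are continuous and subharmonic. By submultiplicativity, they decrease along $T=2^j$ to $K_k\ge-k\eta$. Their limit is therefore subharmonic.

Now fix $z$ with $\eta>0$ and $\xi\ne0$. Let $\mathfrak l$ be the smallest real Lie algebra that contains the $E_j$ and is stable under commutators with the drift matrix.

For circular noise the $E_j$ generate $su(n)$. For real noise they generate $so(n)$, and $\mathfrak l$ also contains $\lambda[J,E_{ac}]$. The same holds in the presence of the mean of Sec. III. Real traceless symmetric matrices form an irreducible $so(n)$ module, so $\mathfrak l$ contains $\lambda$ times every such matrix. Their commutators span $\lambda^2so(n)$. Since $\lambda^2$ is not real, $\mathfrak l$ contains $so(n,\mathbb C)$, and one more commutator gives $sl(n,\mathbb C)$.

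In either case $\mathfrak l$ spans every tangent space of the Grassmannian. By Hörmander's theorem [20], the transition density at time one is jointly smooth, and hence bounded by a constant $C$. The Markov property gives the same bound for the density of $P(T)$ at every $T\ge1$, for any initial plane.

Let $\Psi(t)$ consist of the first $p$ columns of $S(t,z)$, and let $\Delta(P)$ be the determinant of the upper left $p\times p$ block of $P$. Then

$$
g_T(z):=\frac1T\ln|\det S_{++}|=\frac1{2T}\ln\det\Psi^\dagger\Psi+\frac1{2T}\ln\Delta(P(T)). \tag{A1}
$$

The plane $P(1)$ has a density and is independent of the subsequent noise. By Oseledets' theorem, the first term tends almost surely to $K_p$. It is bounded in modulus by $p\eta$.

In each affine chart, $\Delta$ is the squared modulus of a nonzero polynomial divided by a smooth positive function. Hence $\ln\Delta$ is integrable, and for every $\varepsilon>0$,

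$$
\sum_{T=1}^\infty\Pr\{|\ln\Delta(P(T))|>\varepsilon T\}\le\frac C\varepsilon\int|\ln\Delta|\,dP<\infty.
$$

The second term in (A1) thus tends to zero almost surely, by the Borel–Cantelli lemma. It also tends to zero in mean.

By Fubini's theorem, with probability one $g_T(z)\to K_p(z)$ for almost every $z$. The functions $g_T$ are subharmonic and bounded above by $p\eta$. Any such sequence either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ [21]. Apply this to every subsequence. Pointwise convergence excludes the first alternative and identifies the limit, so $g_T\to K_p$ in $L^1_{\rm loc}$.

Finally, $\nabla^2g_T=2\pi T^{-1}\sum_j\delta_{z_j}$. These are positive measures, so their distributional convergence proves (6). The same argument applied to $\langle g_T\rangle$ gives convergence on average.

## Appendix B: The Integral $Z_1$ for a Real Potential

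Fix $\xi\ne0$ and put $\mathcal G(\eta)=\eta^{n-1}Z_1$. All proportionality constants below are independent of $B$. For $\operatorname{Re}s>b_1$, polar coordinates give

$$
\int_0^\infty e^{-4s\eta}\mathcal G\,d\eta\propto\int_{\mathbb C^n}\frac{e^{-4\phi^\dagger(s-B)\phi}}{\sqrt{\xi^2+|\phi^T\phi|^2}}\,d^{2n}\phi.
$$

We insert

$$
(\xi^2+|\phi^T\phi|^2)^{-1/2}=4\int_0^\infty e^{-4v|\xi|}J_0(4v|\phi^T\phi|)\,dv.
$$

Phase invariance lets us replace the Bessel function by $\exp(4iv\operatorname{Re}\phi^T\phi)$. The Gaussian integral then yields a constant times

$$
\int_0^\infty e^{-4v|\xi|}g(s+iv)\,g(s-iv)\,dv,\qquad g(x)=\prod_c(x-b_c)^{-1/2},
$$

with principal branches.

Because $n\ge2$, the function $g$ is square integrable on vertical lines to the right of $b_1$. The Laplace inversion integral therefore converges absolutely. With $x=s+iv$, $y=s-iv$ and $\omega=\eta+i|\xi|$, it reads

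$$
\mathcal G\propto\iint_{y\prec x}e^{2\omega x}g(x)\,e^{2\bar\omega y}g(y)\,dy\,dx. \tag{B1}
$$

Both variables run upward on the same vertical line, with $y$ preceding $x$.

We deform this line to a contour that comes from $-\infty$ below the real axis, passes around $b_1$, and returns above the axis. To justify the deformation, evaluate the inner integral along horizontal rays to $-\infty$. On large arcs the outer integrand is then $O(|x|^{-n})$, apart from a constant multiple of $e^{2\omega x}g(x)$ in the upper half plane. That term decays exponentially, so the arcs do not contribute.

On $(b_{j+1},b_j)$, the function $g$ equals $i^j|g|$ below the axis and $(-i)^j|g|$ above it. Splitting the contour into these intervals gives the following coefficients of $a_j\bar a_l$ in (B1):

- With $y$ below and $x$ above, the coefficient is $-(-i)^ji^l$, for all $j,l$.
- With both below and $l>j$, it is $i^{j+l}$.
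- With both above and $l<j$, it is $(-i)^{j+l}$.
- With both in the same interval and on the same side, the upper and lower orderings are complementary and together give $(-1)^j$.

Terms for which $\min(j,l)$ is even cancel. The remaining terms sum to $-2$ times the right side of (21). This proves (21) for $\xi\ne0$, and continuity gives the case $\xi=0$.
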